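\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title{Amplified Hopf branches in feed-forward chains:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In \cite{RS}, Rink and Sanders showed that a generic Hopf bifurcation in a homogeneous feed-forward chain with $2$-dimensional cells produces periodic solutions whose amplitudes in successive cells are of order $|\lambda|^{1/2}$, $|\lambda|^{1/6}$, $|\lambda|^{1/18}$ and so on. Their argument rests on a normal form theory for semigroup networks. We give an elementary proof, in which each cell is treated as a periodically forced planar system. A single formula for the period map of such a cell yields existence, amplitudes and Floquet multipliers, directly for the original equations. The rotating waves of the normal form are a special case.
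\end{abstract}

\section{Introduction}
The subject of this paper is the homogeneous feed-forward chain
\begin{equation}\label{network}
\dot x_j=f(x_j,x_{j-1},\ldots,x_1,x_0,\ldots,x_0;\lambda),\qquad j=0,\ldots,n.
\end{equation}
Each $x_j$ lies in $V=\R^2$, the response function $f:V^{n+1}\times\R\to V$ is smooth, and its argument $X_k$ (for $0\le k\le n$) is filled by $x_{\max\{j-k,0\}}$. We suppose throughout that $f(0;\lambda)=0$, and we write
\[
\fa_k(\lambda):=D_kf(0;\lambda),\qquad \fs(\lambda):=\fa_0(\lambda)+\ldots+\fa_n(\lambda).
\]
At the steady state $x=0$ the chain has the linearization
\begin{equation}\label{matrix}
\begin{pmatrix}
\fs& & & \\
*&\fa_0& & \\
\vdots&\vdots&\ddots& \\
*&\fa_{n-1}&\cdots&\fa_0
\end{pmatrix}.
\end{equation}
So when the eigenvalues of $\fa_0(\lambda)$ cross the imaginary axis, $n$ cells become critical at once. The following theorem says what happens then. Its assertion about the normal form is the main result of \cite{RS}.

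\begin{theorem}\label{main}
Let $\fa_0(0)$ have eigenvalues $\pm i\omega_0$ with $\omega_0>0$, identify $V$ with $\C$ so that $\fa_0(0)=i\omega_0$, and put $\kappa_j:=\frac{1}{2\cdot3^{j-1}}$. For generic such $f$ and small $\lambda$ of one sign, equations \eqref{network} have a branch of hyperbolic periodic solutions
\[
x_0(t)\equiv0,\qquad x_j(t)=|\lambda|^{\kappa_j}\left(b_je^{i\omega(\lambda)t}+\cO(|\lambda|^{\kappa_j})\right)\quad(1\le j\le n),
\]
with all $b_j\neq0$ and frequency $\omega(\lambda)=\omega_0+\cO(|\lambda|)$. The local normal form of \eqref{network} has such a branch too, and there $x_j(t)=B_j(\lambda)e^{i\omega(\lambda)t}$ exactly, with $|B_j(\lambda)|\sim|\lambda|^{\kappa_j}$.
\end{theorem}

As in \cite{RS}, the notation $B(\lambda)\sim|\lambda|^\kappa$ means that $B(\lambda)=|\lambda|^\kappa u(|\lambda|^\kappa)$ for a smooth function $u$ with $u(0)\ne0$. The generic conditions are listed in Theorem \ref{precise}. Since the shift
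\[
S(x_0,\ldots,x_n):=(x_0,x_0,x_1,\ldots,x_{n-1})
\]
maps solutions to solutions, the branch of Theorem \ref{main} is the first of $n$ branches.

The exponent $\frac16$ was found in a chain of three cells by Golubitsky, Nicol and Stewart \cite{GNS}, see also \cite{GS}, under the assumption of a rotational symmetry. Elmhirst and Golubitsky \cite{EG} removed this assumption by a normal form computation, and Golubitsky and Postlethwaite \cite{GP} gave a shorter proof based on center manifolds. Levasseur and Palacios \cite{LP} study the growth rates by asymptotic methods. Related work treats steady states in general feed-forward networks \cite{GNR} and chains of nonidentical cells \cite{Ahmed}.

The closest work to ours is \cite{RS}, which covers chains of any length. The proof there combines the Lie algebra and the normal form theorem for semigroup networks from \cite{CCN}, a linear normal form computed in a semigroup ring, and a description of the normal form in terms of invariants. The periodic solutions are then found in the normal form. Their persistence in \eqref{network} is attributed to hyperbolicity, which is delicate because their multipliers in the critical cells tend to $1$ as $\lambda\to0$.

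We avoid all of these steps. Suppose that a cell has amplitude $\eps$, its predecessor has amplitude $\eps^3$, and the earlier cells are smaller still. After one planar change of coordinates, the same in every cell, the period map of this cell is the identity plus $\eps^2$ times an explicit cubic map, up to higher order. The implicit function theorem gives a fixed point, and the derivative of the cubic map gives its multipliers. No symmetry of $f$ is required. When $f$ does have the symmetry of a normal form, the uniqueness in the implicit function theorem forces the solution to be a rotating wave.

The ingredients are known. The expansion of the period map is first order averaging \cite{SVM}. The view of a cell as a forced Hopf oscillator appears in \cite{GPSZ,GP,ZG}, and the cube root response of such an oscillator is familiar from models of hearing \cite{Eguiluz}. The rescaling and the cubic amplitude equation, with its trace and determinant, are those of \cite{GS,RS}. The description of networks by the symmetry $S$ is from \cite{hidden}. Our contribution is to apply the rescaling to the period map of the original chain, which makes the normal form theory of networks unnecessary for finding the branches.

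The plan is as follows. Section \ref{sec:coord} expands the response function and Section \ref{sec:period} computes the period map. Section \ref{sec:nf} constructs the local normal form in a few lines; it is needed only for the last sentence of Theorem \ref{main}. Section \ref{sec:analysis} states the theorem in detail and proves it.

\section{A cellwise change of coordinates}\label{sec:coord}
From now on $V=\C$ and $\fa_0(0)=i\omega_0$ with $\omega_0>0$. Smoothness is meant in the real sense. A real-linear map of $\C$ has the form $\fa z=pz+q\bar z$, and we call $p$ its \emph{complex part}. We have
\begin{equation}\label{average}
\tr\fa=2\re p,\qquad\det\fa=|p|^2-|q|^2,\qquad\frac1{2\pi}\int_0^{2\pi}e^{-i\theta}\fa(e^{i\theta}z)\,d\theta=pz.
\end{equation}
Let $\alpha$ be the complex part of $\fa_0'(0)$, and $\beta$ that of $\fa_1(0)$.

We use the classical normal form of a planar vector field \cite[Section 3.5]{Kuz}: there is a polynomial map $\phi(z)=z+\cO(|z|^2)$ such that the substitution $x=\phi(z)$ turns $\dot x=f(x,0,\ldots,0;0)$ into
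\begin{equation}\label{planar}
\dot z=i\omega_0z+C|z|^2z+\cO(|z|^4),
\end{equation}
and every smooth substitution tangent to the identity that achieves this form gives the same $C\in\C$. Both facts hold because the homological operator multiplies $z^k\bar z^l$ by $i\omega_0(1-k+l)$, which in degrees $2$ and $3$ vanishes only for $z^2\bar z$.

\begin{lemma}\label{expansion}
Substituting $x_j=\phi(z_j)$ in every cell gives a chain of the form \eqref{network} with the same $\fa_k(\lambda)$. Its response function, again called $f$, satisfies
\begin{multline*}
f(\eps X_0,\eps^3X_1,\eps^4X_2,\ldots,\eps^4X_n;\eps^2\ell)=\\
\eps\, i\omega_0X_0+\eps^3\left(C|X_0|^2X_0+\ell\,\fa_0'(0)X_0+\fa_1(0)X_1\right)+\eps^4R(X,\ell,\eps),
\end{multline*}
where $R$ is smooth for bounded $(X,\ell)$ and small $|\eps|$.
\end{lemma}
\begin{proof}
The new response function is $D\phi(X_0)^{-1}f(\phi(X_0),\ldots,\phi(X_n);\lambda)$, and it has the same linear part in $X$ as the old one. Now apply Taylor's theorem in $\eps$. As $f(0;\lambda)=0$, the only terms of $f$ that contribute below order $\eps^4$ are those in $X_0$ alone, which are given by \eqref{planar}, and the terms $\lambda\fa_0'(0)X_0$ and $\fa_1(0)X_1$.
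\end{proof}

We shall keep track of the special case in which
\begin{equation}\label{symmetry}
f(e^{is}X_0,\ldots,e^{is}X_{n-1},0;\lambda)=e^{is}f(X_0,\ldots,X_{n-1},0;\lambda)\quad\text{for all }s\in\R.
\end{equation}
In that case the planar equation already has the form \eqref{planar}, and we take $\phi=\mathrm{id}$.

\section{A period map}\label{sec:period}
Let $f$ be as in Lemma \ref{expansion}, and consider one cell driven by periodic inputs:
\begin{equation}\label{forced}
\dot y=f(y,\eps^3e^{i\theta}v_1,\eps^4e^{i\theta}v_2,\ldots,\eps^4e^{i\theta}v_n;\eps^2\ell),\qquad\theta=\omega t,\quad\omega=\omega_0+\eps^2\nu.
\end{equation}
Here $\nu$ is a real parameter and $\ell=\ell(\eps)$ is smooth and real. The inputs $v_k=v_k(\theta,\eps)$ are smooth and $2\pi$-periodic in $\theta$, and $v_1(\theta,0)=b$ is constant. We write $T:=2\pi/\omega$.

\begin{lemma}\label{period}
For bounded $(c,\nu)\in\C\times\R$ and small $|\eps|$, the solution of \eqref{forced} with $y(0)=\eps c$ is $y=\eps e^{i\theta}u(\theta;c,\nu,\eps)$ for $0\le\theta\le2\pi$, where $u$ is smooth and equals $c$ when $\eps=0$. Moreover,
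\[
u(2\pi;c,\nu,\eps)=c+\eps^2\,T\,H(c,\nu,\eps)
\]
for a smooth function $H$ with
\begin{equation}\label{H}
H(c,\nu,0)=\left(\alpha\,\ell(0)-i\nu+C|c|^2\right)c+\beta b.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{expansion}, the substitution $y=\eps e^{i\theta}u(\theta)$ turns \eqref{forced} into
\begin{equation}\label{rotating}
\omega\frac{du}{d\theta}=\eps^2G,\quad G:=-i\nu u+C|u|^2u+e^{-i\theta}\left(\ell\,\fa_0'(0)(e^{i\theta}u)+\fa_1(0)(e^{i\theta}v_1)+\eps R\right).
\end{equation}
The function $G=G(u,\theta,\nu,\eps)$ is smooth and $2\pi$-periodic in $\theta$. At $\eps=0$ every solution is constant, so the claims about $u$ follow from smooth dependence on parameters. Integrating \eqref{rotating} gives the formula for $u(2\pi)$, with
\[
H:=\frac1{2\pi}\int_0^{2\pi}G\left(u(\theta;c,\nu,\eps),\theta,\nu,\eps\right)d\theta.
\]
At $\eps=0$ we have $u=c$ and $v_1=b$, so \eqref{H} follows from \eqref{average}.
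\end{proof}

Thus each zero of $H$ gives a solution of \eqref{rotating} that is $2\pi$-periodic. For $\eps\neq0$, the corresponding $T$-periodic solution of \eqref{forced} has the monodromy matrix
\begin{equation}\label{monodromy}
I+\eps^2\,T\,D_cH.
\end{equation}

\section{A network normal form}\label{sec:nf}
This section shows that \eqref{network} has a normal form with the symmetry \eqref{symmetry} and with the same relevant coefficients. We call a map $F=(F_0,\ldots,F_n)$ of $V^{n+1}$ a \emph{network map} if it has the form of the right hand side of \eqref{network}, that is, if $F_j=F_n\circ S^{n-j}$ for all $j$. The next lemma is a special case of \cite[Theorem 3.11]{hidden}.

\begin{lemma}\label{commute}
$F$ is a network map if and only if $F\circ S=S\circ F$.
\end{lemma}
\begin{proof}
If $F$ commutes with $S$, then $F_j=(S^{n-j}\circ F)_n=F_n\circ S^{n-j}$. Conversely, these identities and $S^{n+1}=S^n$ give $F_j\circ S=F_{\max\{j-1,0\}}=(S\circ F)_j$.
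\end{proof}

As $S$ is linear, it follows that network maps fixing $0$ are closed under linear combinations, composition, local inversion and Taylor truncation, and that the push-forward of a network vector field by a network diffeomorphism is a network vector field. Such maps also preserve the three subspaces
\[
\Delta:=\{x_0=\ldots=x_n\},\qquad W:=\{x_0=0\},\qquad K:=\{x_0=\ldots=x_{n-1}=0\}.
\]
Note that $V^{n+1}=\Delta\oplus W$. Let $F(x;\lambda)$ now denote the right hand side of \eqref{network}.

\begin{definition}\label{defnf}
Let $\Phi(\cdot\,;\lambda)$ be a smooth family of network maps fixing $0$, such that the diagonal blocks of $D_x\Phi(0;0)$ are the identity. Let $\overline F$ be the Taylor polynomial of $\Phi_*F$ in $(x,\lambda)$ of some degree $N\ge3$, and let $\overline A_S$ be the semisimple part of $D_x\overline F(0;0)$. We call $\overline F$ a \emph{local normal form} of \eqref{network} if it commutes with $e^{s\overline A_S}$ for all $s\in\R$, and $\overline A_S=i\omega_0$ on $W$.
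\end{definition}

This is the normal form used in \cite{RS}. (There the truncation is in $x$ and $\lambda$ separately. This makes no difference below, provided the terms of degree at most $3$ are kept.)

\begin{proposition}\label{nf}
Local normal forms of every degree $N\ge3$ exist. The response function of any local normal form satisfies \eqref{symmetry}, and it has the same $\omega_0$, $\re\alpha$, $\beta$, $C$ and eigenvalues of $\fs(0)$ as $f$.
\end{proposition}
\begin{proof}
Let $A=A_S+A_N$ be the decomposition of $A:=D_xF(0;0)$ into its commuting semisimple and nilpotent parts. These are polynomials in $A$, hence network maps. By \eqref{matrix}, the map $J:=\omega_0^{-1}A_S|_W$ is block triangular with diagonal blocks $i$, and $J^2=-I$. Define
\[
L:=\tfrac12(I-iJ)\ \text{ on }W,\qquad L:=I\ \text{ on }\Delta.
\]
Then $L$ commutes with $S$, its diagonal blocks are the identity, and $LJ=\frac12(J+i)=iL$ on $W$. After conjugating by $L$, we may assume that $A_S=i\omega_0$ on $W$.

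The rest is Poincar\'e's usual procedure. Let $P_k$ be the space of polynomial families of network maps $h(x;\lambda)$ that are homogeneous of degree $k\ge2$ in $(x,\lambda)$ and vanish at $x=0$. The substitution $x\mapsto x+h(x;\lambda)$ leaves the terms of $F$ of degree below $k$ unchanged, and adds $\cL_Ah:=Ah-D_xh\cdot Ax$ to those of degree $k$. The operators $\cL_{A_S}$ and $\cL_{A_N}$ preserve $P_k$. In view of the formula $e^{t\cL_B}h=e^{tB}\circ h\circ e^{-tB}$, they commute and are semisimple and nilpotent respectively. Hence $\cL_A$ is invertible on $\im\cL_{A_S}$, and $P_k=\im\cL_A+\ker\cL_{A_S}$. For $k=2,\ldots,N$ in turn we can therefore move the terms of degree $k$ into $\ker\cL_{A_S}$. This gives a local normal form.

Now take any local normal form. The last component of the identity $\overline F(e^{is}x;\lambda)=e^{is}\overline F(x;\lambda)$ for $x\in W$ is \eqref{symmetry}. On $K$, the map $\Phi$ is a conjugacy of the planar family $\dot x_n=f(x_n,0,\ldots,0;\lambda)$, tangent to the identity at $\lambda=0$. So it preserves $\fa_0(0)$, $\tr\fa_0(\lambda)$ and $C$. On $\Delta$ it preserves the eigenvalues of $\fs(0)$. If $n=1$, then $D_x\Phi(0;0)=I$. If $n\geq2$, let $\fb$ be the block of $D_x\Phi(0;0)$ in row $2$ and column $1$, counting from $0$. Conjugation replaces $\fa_1(0)$ by $\fa_1(0)+\omega_0(\fb i-i\fb)$, and $\fb i-i\fb$ has complex part zero. So $\beta$ is preserved. Finally, truncation at degree $N\ge3$ affects none of the listed quantities.
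\end{proof}

\section{Analysis of the periodic solutions}\label{sec:analysis}
We now give the detailed form of Theorem \ref{main}. A linear map is called hyperbolic if it has no eigenvalue on the imaginary axis. A periodic solution is called hyperbolic if $1$ is a simple Floquet multiplier and no other multiplier has modulus $1$.

\begin{theorem}\label{precise}
Let $f$ be smooth, with $f(0;\lambda)=0$ and $\fa_0(0)=i\omega_0$, $\omega_0>0$. Suppose that the following conditions hold:
\begin{itemize}
\item[1.] Crossing: $\re\alpha=\frac12\tr\fa_0'(0)\ne0$.
\item[2.] Coupling: $\beta\ne0$.
\item[3.] Nonlinearity: $\re C\ne0$.
\end{itemize}
Let $\sigma=\pm1$ be the sign of $-\re\alpha\cdot\re C$. Then there are a frequency $\omega=\omega(\lambda)=\omega_0+\cO(|\lambda|)$ and smooth functions $u_1(\theta,\eps),\ldots,u_n(\theta,\eps)$, which are $2\pi$-periodic in $\theta$ and equal to constants $b_j\ne0$ at $\eps=0$, such that for all small $\lambda$ of sign $\sigma$:
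\begin{itemize}
\item[(a)] For each $r=1,\ldots,n$, equations \eqref{network} have the periodic solution
\[
x_0=\ldots=x_{r-1}\equiv0,\qquad x_{r+j-1}(t)=|\lambda|^{\kappa_j}e^{i\omega t}u_j(\omega t,|\lambda|^{\kappa_j})\quad(1\le j\le n-r+1).
\]
\item[(b)] These solutions are hyperbolic if and only if $\fs(\lambda)$ is hyperbolic. In particular they are hyperbolic if $\fs(0)$ is.
\item[(c)] If $f$ satisfies \eqref{symmetry}, then the $u_j$ do not depend on $\theta$. Thus $x_{r+j-1}(t)=B_j(\lambda)e^{i\omega t}$ with $|B_j(\lambda)|\sim|\lambda|^{\kappa_j}$.
\end{itemize}
\end{theorem}

Conditions 1--3 and the hyperbolicity of $\fs(0)$ are open and dense conditions on the $3$-jet of $f$. By Proposition \ref{nf}, they pass to every local normal form, and (c) applies to it. So Theorem \ref{precise} implies Theorem \ref{main}.

\begin{proof}
We work in the coordinates of Lemma \ref{expansion}. This is harmless, because $\phi(\eps e^{i\theta}u_j)=\eps e^{i\theta}(u_j+\cO(\eps))$ with a smooth remainder. We set $x_0\equiv0$ and first construct the branch $r=1$.

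\medskip\noindent\emph{The first cell.}
Put $\eps=|\lambda|^{1/2}$. The equation for $x_1$ is \eqref{forced} with $\ell=\sigma$ and all $v_k=0$, so
\[
H(c,\nu,0)=(\sigma\alpha-i\nu+C|c|^2)\,c.
\]
By the choice of $\sigma$, this vanishes at $c=b_1:=|\re\alpha/\re C|^{1/2}$ and $\nu=\imag(\sigma\alpha+Cb_1^2)$. At that point,
\begin{equation}\label{D1}
D_cH:\ w\mapsto2Cb_1^2\re w,\qquad\partial_\nu H=-ib_1.
\end{equation}
The numbers $2Cb_1^2$ and $-ib_1$ are independent over $\R$, because $\re C\ne0$. The implicit function theorem therefore solves $H=0$ for real $c$ and $\nu$ as smooth functions $c_1(\eps)$ and $\nu_1(\eps)$. Lemma \ref{period} gives $u_1$, and the frequency is $\omega(\lambda):=\omega_0+|\lambda|\,\nu_1(|\lambda|^{1/2})$.

\medskip\noindent\emph{The other cells.}
Let $2\le j\le n$ and suppose that $u_1,\ldots,u_{j-1}$ have been found. Put $\eps=|\lambda|^{\kappa_j}$ and $m=3^{j-1}$, so that $|\lambda|=\eps^{2m}$ and $|\lambda|^{\kappa_{j-k}}=\eps^{3^k}$. The equation for $x_j$ is \eqref{forced} with
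\begin{gather*}
\ell=\sigma\eps^{2m-2},\qquad\nu=\eps^{2m-2}\nu_1(\eps^m),\qquad v_1=u_{j-1}(\theta,\eps^3),\\
v_k=\eps^{3^k-4}u_{j-k}(\theta,\eps^{3^k})\quad(2\le k<j),\qquad v_k=0\quad(k\ge j).
\end{gather*}
All of these are smooth in $\eps$, and $\ell=\nu=0$ at $\eps=0$. So at $\eps=0$,
\[
H=C|c|^2c+\beta b_{j-1}.
\]
This has a unique zero $c=b_j$, and $b_j\ne0$ because $\beta b_{j-1}\ne0$. There $D_cH$ is the map $w\mapsto C(2|b_j|^2w+b_j^2\bar w)$, and by \eqref{average},
\begin{equation}\label{Dj}
\det D_cH=3|C|^2|b_j|^4>0,\qquad\tr D_cH=4|b_j|^2\re C.
\end{equation}
The implicit function theorem gives a smooth zero $c_j(\eps)$ of $H$, and Lemma \ref{period} gives $u_j$. This completes the first branch. Cell $r+j-1$ on branch $r$ obeys the same equation as cell $j$ on the first branch, so (a) is proved.

\medskip\noindent\emph{The multipliers.}
The variational equation along branch $r$ is block lower triangular. Hence so is its monodromy matrix, and the diagonal blocks of that matrix are
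\[
e^{T\fs(\lambda)},\qquad e^{T\fa_0(\lambda)}\ \ (r-1\text{ times}),\qquad M_1,\ldots,M_{n-r+1},
\]
where $M_j$ is the matrix \eqref{monodromy} for cell $j$ of the first branch. An eigenvalue $\mu$ of $D_cH$ gives a multiplier with
\[
|1+\eps^2T\mu|^2=1+2\eps^2T\re\mu+\cO(\eps^4).
\]
For $j\ge2$, \eqref{Dj} shows that both eigenvalues have limits, as $\eps\to0$, whose real parts have the sign of $\re C$. The first cell is autonomous and $x_1$ is not constant, so $M_1$ has the eigenvalue $1$ and one $\mu$ is zero. The other is then $\tr D_cH$, which tends to $2b_1^2\re C$ by \eqref{D1}. So, apart from one multiplier $1$, all eigenvalues of the $M_j$ lie inside the unit circle if $\re C<0$ and outside it if $\re C>0$.

The eigenvalues of $\fa_0(\lambda)$ have real part $\lambda\re\alpha+\cO(\lambda^2)$, whose sign is that of $-\re C$. Thus only $e^{T\fs(\lambda)}$ can contribute a further multiplier of modulus $1$, and it does so exactly when $\fs(\lambda)$ is not hyperbolic. This proves (b).

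\medskip\noindent\emph{The symmetric case.}
Assume \eqref{symmetry} and, inductively, that $u_1,\ldots,u_{j-1}$ do not depend on $\theta$. Since $v_n=0$, the function $G$ in \eqref{rotating} for cell $j$ then does not depend on $\theta$ either. In particular $G=H$ at $\eps=0$, so the implicit function theorem applies to $G$ exactly as it did to $H$. A zero of $G$ is a constant solution of \eqref{rotating}, and therefore a zero of $H$. By local uniqueness it is the zero found above. Hence $u_j$ does not depend on $\theta$, which proves (c).
\end{proof}

\begin{remark}
The conditions of \cite[Theorem 6.1]{RS} imply ours. The crossing conditions agree. The nonlinearity condition there reads $6\re C\neq0$, and the condition $\tr\fa_1(0)\ne0$ there says that $\re\beta\ne0$. The invertibility of $\fs(0)$, also assumed there, is not needed once $f(0;\lambda)=0$ is given.

That theorem says moreover that the branches are hyperbolic if and only if $\fs(0)$ is. The ``if'' part is contained in (b). The ``only if'' part must be read with $\fs(\lambda)$ in place of $\fs(0)$, as in (b). Indeed, for $n\ge2$ the function
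\[
f=(\lambda+i)X_0-|X_0|^2X_0+X_1-X_2
\]
is in normal form and meets all the hypotheses of \cite{RS}. It has $\fs(\lambda)=\lambda+i$, so its branches are hyperbolic for small $\lambda>0$, although $\fs(0)$ is not.
\end{remark}

\begin{remark}
The multipliers also give the stability statement of \cite{RS}, now for the original equations. For $r\ge2$, the blocks $e^{T\fa_0(\lambda)}$ and $M_1$ have multipliers on opposite sides of the unit circle, so these branches are unstable. If $\fs(0)$ is hyperbolic, then the branch $r=1$ is orbitally asymptotically stable exactly when $\re C<0$ and both eigenvalues of $\fs(0)$ have negative real part.
\end{remark}

\end{document}
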